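\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{sectsty}
\sectionfont{\centering\normalsize}
\subsectionfont{\centering\normalsize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{tq}{\bf Totaro's Question}
\newtheorem*{oq}{\bf Open Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SB}{SB}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
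\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\ks}{k^{\mathrm{s}}}

\begin{document}

\title{\large\bf TOTARO'S QUESTION FOR REDUCTIVE GROUPS\\ OF RANK AT MOST TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Totaro's question asks whether a torsor with a zero-cycle of degree $d$ under a connected linear algebraic group has a closed \'etale point of degree dividing $d$.
We decide it for every root datum of rank $\leq 2$.
Over any field, the answer is yes for all reductive groups of rank $\leq 2$ other than the anisotropic forms of $\SL_2\times\PGL_2$, $\PGL_2\times\PGL_2$, and $\SO_5$.
Each of these three groups has a form for which the answer is no.
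\end{abstract}

\section{Introduction}

The \emph{index} $\ind(X)$ of a variety $X$ over a field $k$ is the greatest common divisor of the degrees of its closed points.
Serre asked whether a torsor of index 1 under a connected linear algebraic group has a rational point \cite{serre}, and Totaro extended the question to every index \cite{totaro04}.

\begin{tq}
Does every torsor $X$ under a smooth connected linear algebraic $k$-group $G$ acquire a point over a separable field extension of degree $\ind(X)$?
\end{tq}

In low rank, the following cases are known to have a positive answer.
Gordon-Sarney treated tori of rank $\leq 2$ over any field \cite{gs-tori}, and Garibaldi--Hoffmann treated groups of type $G_2$ over any field \cite{gh}.
In characteristic $\neq 2$, Black--Parimala treated simply connected semisimple groups of rank $\leq 2$ \cite{bp}, and Gordon-Sarney treated absolutely simple adjoint groups of types $A_1$ and $A_{2n}$ \cite{gs-adj}.
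For groups of any rank, Ofek--Reichstein--Scavia recently gave a positive answer over iterated Laurent series fields with algebraically closed residue field of good characteristic \cite{ors}.

The first counterexamples are due to Gordon-Sarney--Suresh \cite{gss}.
They include tori and semisimple groups of rank 8 over $\Q_2$, and examples of every rank $\geq 3$ are stated there as well.
I know of no earlier counterexample of rank 2.

Reductive groups are connected in this paper, and rank means absolute rank.
Our main result extends the theorem of \cite{gs-tori} from tori to reductive groups (cf.\ Section 5).

\begin{thm}\label{main}
Let $G$ be a reductive group of rank $\leq 2$ over an arbitrary field.
If $G$ is not an anisotropic form of
\[\SL_2\times\PGL_2,\qquad \PGL_2\times\PGL_2,\qquad\text{or}\qquad \SO_5,\]
then Totaro's question has a positive answer for $G$.
\end{thm}

None of the three exceptions can be dropped, and the bound on the rank cannot be raised (cf.\ Section 6).

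\begin{thm}\label{counter}
In each of the following cases, there are a field $k$, a $k$-group $G$, and a $G$-torsor with a zero-cycle of degree $4$ but no closed point of degree dividing $4$.
\begin{enumerate}[{\normalfont(a)}]
\item $G$ is a form of $\SO_5$.
\item $G$ is a form of $\PGL_2\times\PGL_2$.
\item $G$ is a form of $\SL_2\times\PGL_2$.
\item $G$ is a product of three tori of rank $1$.
\item $G$ is the split group $\PGL_2\times\PGL_2\times\PGL_2$.
\end{enumerate}
In {\normalfont(c)}, one can take $\ch(k)=0$ or $2$. In the other cases, $\ch(k)$ can be anything but $2$.
\end{thm}

The group in (a) is absolutely simple, a case asked about in \cite{gss}.
Parts (d) and (e) are included because I could not confirm the rank 3 examples in the arXiv version of \cite{gss}: the quaternion algebra used there has a corestriction of index 4, which makes the degree of every closed point divisible by 4.
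The two theorems together give

\begin{cor}
Totaro's question has a positive answer for all reductive groups, over all fields, with a given root datum of rank $\leq 2$ if and only if that root datum is not the one of $\SL_2\times\PGL_2$, $\PGL_2\times\PGL_2$, or $\SO_5$.
\end{cor}

All of the counterexamples follow one plan.
After a cyclic extension of degree 3 or 5, the torsor has quartic splitting fields.
Valuation theory sorts these into finitely many types, and the Galois group fixes none of the types.

\section{Preliminaries on Reductive Groups}

Let $\ks$ be a separable closure of $k$.
By the classification of root data, a nontrivial reductive group of rank $\leq 2$ is a form of one of the following split groups.
\[
\begin{array}{ll}
\text{rank 1:} & \G_m,\ \SL_2,\ \PGL_2;\\
\text{rank 2, not semisimple:} & \G_m^2,\ \SL_2\times\G_m,\ \PGL_2\times\G_m,\ \GL_2;\\
\text{type }A_1\times A_1: & \SL_2\times\SL_2,\ \SO_4,\ \SL_2\times\PGL_2,\ \PGL_2\times\PGL_2;\\
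\text{types }A_2,\ B_2,\ G_2: & \SL_3,\ \PGL_3,\ \Sp_4,\ \SO_5\cong\PGSp_4,\ G_2.
\end{array}
\]
We use the standard descriptions of their forms and torsors by algebras with involution \cite[Chapters VI and VII]{kmrt}.
Say that a commutative $k$-algebra $L$ \emph{splits} $X$ if $X(L)\neq\varnothing$.
The following dictionary is valid in every characteristic; $Q$ and $Q'$ denote quaternion algebras.
\begin{itemize}
\item A torsor $N_{K/k}(x)=a$ under a rank 1 torus $R^{(1)}_{K/k}\G_m$ has the same splitting fields as the quaternion algebra $(K,a)$.
\item A torsor $\Nrd(x)=a$ under $\SL_1(Q)$ has the same splitting fields as the octonion algebra $(Q,a)$.
\item A torsor $\mathrm{Isom}(Q,Q')$ under $\PGL_1(Q)$ has the same splitting fields as $Q\otimes Q'$.
\end{itemize}

Torsors over finite fields are trivial by Lang's theorem, so \emph{$k$ is assumed infinite from now on}.
We also use these results.
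\begin{itemize}
\item The index of a smooth variety is the greatest common divisor of the degrees of its closed \'etale points \cite[Theorem 9.2]{gll}.
\item An anisotropic quadratic form stays anisotropic over odd degree extensions, in any characteristic (Springer's theorem, \cite[Corollary 18.5]{ekm}).
\item A torsor under a reductive group scheme over a discrete valuation ring is trivial if its generic fiber is trivial (Nisnevich, Guo \cite{guo}).
\end{itemize}

\section{Lemmata}

Throughout this section, $X$ is a torsor under a reductive $k$-group $G$. The first two lemmas are standard.

\begin{lem}\label{basic}
\begin{enumerate}[{\normalfont(a)}]
\item If an \'etale algebra of degree dividing $\ind(X)$ splits $X$, then Totaro's question has a positive answer for $X$.
\item If $4\nmid\ind(X)$, then $X$ is split by a quadratic \'etale algebra over some separable extension $k'/k$ of odd degree.
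\end{enumerate}
\end{lem}

\begin{proof}
In (a), each factor of the algebra has degree divisible by $\ind(X)$, so the algebra is a field of degree $\ind(X)$.
For (b), take a separable splitting field $E$ with $4\nmid[E:k]$, and let $k'$ be the fixed field of a Sylow 2-subgroup in its Galois closure.
The factors of $E\otimes_k k'$ have 2-power degree over $k'$, so one of them has degree $\leq 2$.
\end{proof}

\begin{lem}\label{lift}
Suppose $\ch(k)>0$. There are a field of characteristic $0$, a reductive group over it with the same root datum as $G$, and a torsor $X'$ under that group such that:
\begin{enumerate}[{\normalfont(a)}]
\item $\ind(X')$ divides $\ind(X)$;
\item if $X'$ has a closed point of degree $d$, then $X$ has one of degree dividing $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be a complete discrete valuation ring of characteristic 0 with residue field $k$.
By \cite[XXIV, 1.21 and 8.1]{sga3}, $G$ lifts to a reductive $R$-group and $X$ lifts to a torsor $\mathcal X$ under it.
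Let $X'$ be the generic fiber.
By Hensel's lemma, a closed \'etale point of $X$ lifts to a point over an unramified extension of the same degree, which gives (a).
If $X'$ has a point over a finite extension $E$, then $\mathcal X$ is trivial over the valuation ring of $E$, hence over its residue field. This gives (b).
\end{proof}

\begin{lem}\label{serre}
If $G$ is a form of $\GL_2$, $\SL_3$, $\PGL_3$, or $\Sp_4$ and $\ind(X)=1$, then $X(k)\neq\varnothing$.
\end{lem}

\begin{proof}
In characteristic $\neq2$, this is due to Bayer-Fluckiger--Lenstra \cite[Theorem 2.1]{bl} for the forms of $\GL_2$, which are unitary groups, and to Black \cite{black} for all simply connected or adjoint classical groups.
Characteristic 2 follows by Lemma \ref{lift}.
\end{proof}

\section{Technical Results}

Three propositions supply most of the splitting fields for Theorem \ref{main}.
The first is a linkage statement going back to Albert; compare \cite{gh,bp,krashen-cor}.

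\begin{prop}\label{comp}
Let $K$ be a quadratic \'etale $k$-algebra, and let $C$ be a $K$-algebra that is a quaternion or octonion algebra over each factor of $K$.
Let $X$ be a torsor whose splitting fields are those $L$ for which $C\otimes_k L$ is split.
Then Totaro's question has a positive answer for $X$.
\end{prop}

\begin{proof}
Choose a quadratic \'etale $K$-subalgebra $M\subset C$ and write $R_{K/k}(\Spec M)=\Spec E$.
Then $E$ is \'etale of degree 4, and there is a $K$-algebra map $M\to K\otimes_k E$, so $E$ splits $X$.
This settles the case $\ind(X)=4$, and Springer's theorem settles the case $\ind(X)=1$.
Suppose $\ind(X)=2$.
If $K=k\times k$ and one factor of $C$ is split, take a quadratic \'etale subalgebra of the other.
So assume that every factor of $C$ is a division algebra.

Let $T,N\colon C\to K$ be the trace and norm, and let $\ell\colon K\to k$ be a linear form with kernel $k$.
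The quadratic form $\ell\circ N$ over $k$ is nonsingular.
The vector $1$ is isotropic for it, with orthogonal $U=\{x: T(x)\in k\}$.
Hence $\ell\circ N$ induces a nonsingular form $\varphi$ on $U/k$.

Take $k'$ and a quadratic \'etale $k'$-algebra $L$ as in Lemma \ref{basic}.(b).
The factors of $C\otimes_k k'$ are division algebras split by $K\otimes_k L$, so $K\otimes_k L$ embeds in $C\otimes_k k'$.
Any element of $L\setminus k'$ is then an isotropic vector of $\varphi_{k'}$.
By Springer's theorem, $\varphi$ is isotropic.
That is, some $x\in C\setminus k$ has $T(x),N(x)\in k$.

If $\ch(k)\neq2$, subtract a scalar to get $T(x)=0$; then $N(x)\neq0$ because $x\neq 0$.
If $\ch(k)=2$, then $T$ is a nonzero linear form on $U/k$.
A nonsingular isotropic space is spanned by its isotropic vectors, so we can choose $x$ with $T(x)=1$.
In both cases, $x$ is nonscalar in every factor of $C$, and $k[z]/(z^2-T(x)z+N(x))$ is \'etale.
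This algebra splits $C$, since $x-z$ has norm zero.
\end{proof}

The second proposition is essentially Risman's theorem \cite{risman}; see also \cite{krashen-cor}.
We include a proof that produces an \'etale algebra.

\begin{prop}\label{pencil}
Let $A$ be a central simple algebra and $Q$ a quaternion algebra over $k$.
Let $n$ be the least common multiple of $\ind(A)$, $\ind(Q)$, and $\ind(A\otimes Q)$.
Then an \'etale algebra of degree $n$ splits both $A$ and $Q$.
In particular, Totaro's question has a positive answer for a torsor whose splitting fields are the common splitting fields of $A$ and $Q$.
\end{prop}

\begin{proof}
Let $B$ and $B'$ be algebras of degree $n$ in the Brauer classes of $A$ and $A\otimes Q$.
Let $S,U,U'$ be vector spaces of dimensions $2,n,n$.
The group $\PGL(S)\times\PGL(U)\times\PGL(U')$ acts on the projective space of pencils $m\colon S\to\Hom(U,U')$.
Its twist by the cocycles of $Q,B,B'$ is the Severi--Brauer variety of the split algebra $(Q\otimes B)^{\mathrm{op}}\otimes B'$, so its $k$-points are dense.

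The pencils for which $\det m(s)$ has $n$ distinct zeros $s_i\in\PP(S)$ form a nonempty invariant open set.
To such a pencil, attach the $n$ points $(s_i,\ker m(s_i))$ of $\PP(S)\times\PP(U)$.
This construction is equivariant.
So a $k$-point of the twisted open set gives a Galois-stable set of $n$ points in $(\SB(Q)\times\SB(B))(\ks)$, as required.
The last claim follows from Lemma \ref{basic}.(a), since $n$ divides the degree of every common splitting field.
\end{proof}

The third proposition concerns involution varieties, whose zero-cycles were studied by Krashen \cite{krashen-zero}.

\begin{prop}\label{quadric}
Let $A$ be a central simple algebra of degree $8$, and let $Y\subset\SB(A)$ be a closed subvariety that becomes a smooth quadric hypersurface over $\ks$.
Then $Y$ has a closed \'etale point of degree $\ind(Y)$.
Moreover, for every field $L/k$, the set $Y(L)$ is empty or dense.
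\end{prop}

\begin{proof}
If $Y(L)\neq\varnothing$, then $A_L$ is split and $Y_L$ is an isotropic quadric, hence rational.
This proves the second claim.
If $A$ is split, the first claim follows from Springer's theorem, because a general line meets $Y$ in an \'etale scheme of degree 2.

Otherwise, $n=\ind(A)$ is even and divides $\ind(Y)$.
The twisted linear subspaces of dimension $n-1$ in $\SB(A)$ are parametrized by a twisted Grassmannian that has a $k$-point and is therefore rational.
So there is such a subspace $P$ over $k$ for which $P\cap Y$ is a smooth twisted quadric in $P$.
The identity component of $\Aut(P,P\cap Y)$ is a form of $\mathrm{PGO}_n^+$, and it has a maximal torus defined over $k$.
Over $\ks$, the fixed points of this torus on $P$ are the $n$ lines of a hyperbolic basis.
They lie on $Y$ and form a Galois-stable set.
\end{proof}

\section{Proof of Theorem \ref{main}}

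Let $X$ be a $G$-torsor.
Tori are covered by \cite[Theorem 1.1]{gs-tori} and type $G_2$ by \cite{gh}, both over arbitrary fields.
We go through the rest of the list in Section 2, using Lemma \ref{basic}.(a) without further mention.

\subsection{Forms of $\SL_2$, $\SL_2\times\G_m$, and $\SL_2\times\SL_2$}

Here $G$ is $\SL_1(Q)$, or $\SL_1(Q)\times T$ with $T$ a rank 1 torus, or $R_{K/k}\SL_1(Q)$ with $K$ quadratic \'etale.
Proposition \ref{comp} applies by the dictionary of Section 2.
In the first case, take the second factor of $C$ to be split. \qed

\subsection{Forms of $\PGL_2$ and $\PGL_2\times\G_m$}

Here $G$ is $\PGL_1(Q)$ or $\PGL_1(Q)\times T$, and Proposition \ref{pencil} applies. \qed

\subsection{Forms of $\GL_2$, $\SL_3$, and $\PGL_3$}

For $\PGL_3$, compare \cite{gs-adj}.
The group $G$ is $\mathrm U(B,\tau)$, $\mathrm{SU}(B,\tau)$, or $\mathrm{PGU}(B,\tau)$, where $\tau$ is a unitary involution on an algebra $B$ whose center $K$ is quadratic \'etale over $k$.
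It suffices to find an \'etale algebra $F$ of \emph{odd} degree $n$ dividing $\ind(X)$ such that $F\otimes K$ splits $X$.
Indeed, if $\ind(X)$ is even, then $2n$ divides it, and we are done.
If $\ind(X)$ is odd, then over each factor of $F$ the torsor has a point of odd degree and a point of degree $\leq2$.
So $F$ splits $X$ by Lemma \ref{serre}.

Any $K$-algebra $D$ of degree $n$ with a unitary involution is split by $F\otimes K$ for some \'etale $k$-algebra $F$ of degree $n$.
One takes $F=k[a]$ for a symmetric element $a$ with separable reduced characteristic polynomial.

If $G=\mathrm U(B,\tau)$, then $G_K\cong\GL_1(B)$, and $F=k$ works by Hilbert 90.

Let $G=\mathrm{SU}(B,\tau)$, so that $G_K\cong\SL_1(B)$.
Taking $D=B$ gives a cubic algebra $F$ such that $F\otimes K$ splits $X$.
This works if $3\mid\ind(X)$.
Otherwise, $X$ has index 1 over each factor of $K$, and $F=k$ works by Lemma \ref{serre}.

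Let $G=\mathrm{PGU}(B,\tau)$, so that $X$ is the variety of $K$-isomorphisms from $(B,\tau)$ to some $(B',\tau')$.
Let $D$ be the algebra of least degree in the class of $B^{\mathrm{op}}\otimes_K B'$.
It has a unitary involution \cite[Theorem 3.1]{kmrt}, and its degree $n$ divides both $9$ and $\ind(X)$.
For the corresponding $F$, the algebras $B$ and $B'$ become isomorphic over $F\otimes K$, so $F\otimes K$ splits $X$. \qed

\subsection{Forms of $\Sp_4$}

Here $G=\Sp(A,\sigma)$ with $\deg A=4$, and $X$ is the variety of isometries between two even hermitian forms of rank one over $(A,\sigma)$.
Over $\ks$, these become two symplectic forms on a 4-dimensional space.

The variety of right ideals of $A$ of reduced dimension 2 is a twisted Pl\"ucker quadric in a twisted $\PP^5$.
For each of the two forms, the totally isotropic ideals are cut out by a hyperplane defined over $k$.
In particular, the ambient variety is $\PP^5_k$.
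A 4-dimensional subspace of a nonsingular 6-dimensional quadratic space contains a nonsingular plane.
So the quadric meets both hyperplanes in a point over a quadratic \'etale algebra $L$.
Over $L$, both forms are hyperbolic and hence isometric.
Thus $L$ splits $X$, and Lemma \ref{serre} covers the remaining case $\ind(X)=1$. \qed

\subsection{Forms of $\SO_4$}

The split group $H=(\SL_2\times\SL_2)/\mu_2$ can be written as
\[H=\{[a:b]\in\PP(M_2\oplus M_2) : \det a=\det b\neq0\}.\]
It is open in the smooth quadric $\det a=\det b$ in $\PP^7$.
Translations and the elements of $\Aut(H)=(\PGL_2\times\PGL_2)\rtimes\Z/2\Z$ extend to automorphisms of $\PP^7$ preserving this quadric.
The variety $X$ is the twist of $H$ by a cocycle with values in $H\rtimes\Aut(H)$.
So $X$ is a dense open subset of a variety $Y$ as in Proposition \ref{quadric}.
By that proposition, $X$ and $Y$ have points over the same fields, and the result follows. \qed

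\subsection{Isotropic Forms of $\SL_2\times\PGL_2$ and $\PGL_2\times\PGL_2$}

Such a group is one of
\[\SL_1(Q)\times\PGL_2,\qquad R_{K/k}\PGL_2,\qquad \SL_2\times\PGL_1(Q),\qquad \PGL_2\times\PGL_1(Q).\]
Proposition \ref{comp} covers the first two, and Proposition \ref{pencil} covers the last two. \qed

\subsection{Isotropic Forms of $\SO_5$}

Here $G=\PGSp(M_2(Q),\sigma)$ with $\sigma$ hyperbolic, and $X$ corresponds to an algebra with symplectic involution $(A',\sigma')$ of degree 4.
A field $L$ splits $X$ if and only if $A'_L$ is Brauer equivalent to $Q_L$ and $\sigma'_L$ is hyperbolic.

Let $S$ be a plane and $(U,\omega)$ a symplectic space of dimension 4.
The group $\PGL(S)\times\PGSp(U)$ acts on $\PP(\Hom(S,U))$ and preserves the smooth quadric $\{f : f^*\omega=0\}$.
Twisting by $Q$ and $(A',\sigma')$ gives $Y\subset\SB(Q^{\mathrm{op}}\otimes A')$ as in Proposition \ref{quadric}.

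If $Y(L)\neq\varnothing$, then $A'_L$ is Brauer equivalent to $Q_L$.
By density, some $L$-point corresponds to an injective $f$.
Its image gives an isotropic ideal of reduced dimension 2, so $\sigma'_L$ is hyperbolic.
Conversely, if $L$ splits $X$, then the ambient variety is $\PP^7_L$.
The maps into a Lagrangian defined over $L$ form a linear subspace of it contained in $Y_L$.
So $X$ and $Y$ have points over the same fields, and Proposition \ref{quadric} applies. \qed

\medskip
\noindent Every case of Theorem \ref{main} has now been treated.

\section{Proof of Theorem \ref{counter}}

\subsection{Monomial Valuations}

Let $F$ be a field of characteristic $\neq2$ containing $\sqrt{-1}$.
Let $\Lambda\cong\Z^4$, let $K$ be the fraction field of the group algebra $F[\Lambda]$, with monomials $t^m$, and put $V=\Lambda/2\Lambda$.
A total order $\prec$ on the group $\Lambda$ defines a valuation $v_\prec\colon K^\times\to\Lambda$ that sends a Laurent polynomial to its least exponent.
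Let $K_\prec$ be the henselization.
For a plane $W\subset V$ with preimage $\widetilde W\subset\Lambda$, put
\[K_\prec(\sqrt W)=K_\prec\big(\sqrt{t^m}: m\in\widetilde W\big).\]
This field has degree 4 over $K_\prec$, residue field $F$, and value group $\frac12\widetilde W$.

A bivector $\omega=\sum m_i\wedge n_i\in\bigwedge^2V$ defines a class $[\omega]=\sum(t^{m_i},t^{n_i})\in\Br(K)$.
Call a plane $W$ \emph{Lagrangian} for $\omega$ if $\omega$ maps to zero in $\bigwedge^2(V/W)$.
The next lemma is classical in the theory of valued division algebras; see \cite{tw}.

\begin{lem}\label{local}
If $\omega$ is nondegenerate, then $[\omega]$ has index $4$ over $K_\prec$.
Each of its quartic splitting fields over $K_\prec$ is $K_\prec(\sqrt W)$ for a Lagrangian plane $W$.
\end{lem}

\begin{proof}
In a suitable basis of $\Lambda$, the class $[\omega]$ is represented by $D=(t_1,t_2)\otimes(t_3,t_4)$.
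Give each standard generator of $D$ half the value of its square.
The 16 basis monomials then have distinct values modulo $\Lambda$.
So $v_\prec$ extends to a valuation on $D\otimes K_\prec$ with value group $\frac12\Lambda$ and residue field $F$, and this algebra is a division algebra.

A quartic splitting field $L$ embeds in it.
Since $L$ is tame with residue field $F$, its value group is $\frac12\widetilde W$ for a plane $W$.
If $e\in L$ has value $m/2$, then $e^2=\pm c^2t^mu$ with $c\in F^\times$ and $u$ a unit of residue 1.
So $t^m$ is a square in $L$, and $L=K_\prec(\sqrt W)$.
The leading monomials of the elements of $L$ commute, which says that $W$ is Lagrangian.
\end{proof}

A single order cannot rule out a quartic point in our examples.
The obstruction comes from varying the order, as one does in a Gr\"obner fan.

\begin{prop}\label{wall}
Let $\rho\in\GL(\Lambda)$ have odd order, and put $k=K^\rho$.
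Let $\mathcal W$ be a set of planes in $V$, any two of which meet only in $0$.
Let $E/k$ be a quartic extension such that, for every order $\prec$,
\[E\otimes_kK_\prec\cong K_\prec(\sqrt{W_\prec})\quad\text{with } W_\prec\in\mathcal W.\]
Then $\rho$ fixes a member of $\mathcal W$.
\end{prop}

\begin{proof}
Put $L=E\otimes_kK$.
The valuation $v_\prec$ extends uniquely to $L$, with value group $\frac12\widetilde W_\prec$. Hence
\begin{equation}\label{norms}
v_\prec\big(N_{L/K}(L^\times)\big)=2\widetilde W_\prec.
\end{equation}
This group is generated by the values of finitely many norms, and those values depend only on the restriction of $\prec$ to a finite subset of $\Lambda$.
If $\prec'$ agrees with $\prec$ on that subset, then $W_{\prec'}\supseteq W_\prec$, and so $W_{\prec'}=W_\prec$.

Choose $w_0,w_1\in\Hom(\Lambda,\mathbb R)$ whose eight coordinates are algebraically independent over $\Q$.
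Each is injective and so defines an order, with associated plane $W(w_i)$.
For $0\leq r\leq1$, put $w_r=(1-r)w_0+rw_1$.
Let $\prec_r^\pm$ be the order that compares first by $w_r$ and then by $\pm(w_1-w_0)$, and let $W_r^\pm$ be its plane.

The kernel of $w_r$ has rank $\leq1$.
Otherwise, independent $m,n\in\Lambda$ would satisfy $w_0(m)w_1(n)=w_0(n)w_1(m)$, contrary to algebraic independence.
Write the kernel as $\Z x$, with $x$ primitive or zero.
The values of an element of $K^\times$ for $\prec_r^+$ and $\prec_r^-$ differ by an element of $\Z x$.
For a norm from $L$, they differ by an element of $\Z x\cap2\Lambda=2\Z x$.
By \eqref{norms}, $W_r^+\subseteq W_r^-+\F_2x$.
Two planes in a space of dimension $\leq3$ meet nontrivially, so $W_r^+=W_r^-$.

On any finite set, $\prec_r^+$ agrees with $\prec_{r'}^\pm$ for $r'$ slightly larger than $r$, and $\prec_r^-$ does so for $r'$ slightly smaller.
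So $r\mapsto W_r^\pm$ is locally constant, and $W(w_0)=W(w_1)$.
The same argument applies to the pair $w_0\rho^{-1},w_1$.
Since $\rho$ extends to an automorphism of $L$, we obtain
\[\rho W(w_0)=W(w_0\rho^{-1})=W(w_1)=W(w_0).\qedhere\]
\end{proof}

\subsection{Forms of $\SO_5$ and Groups of Rank 3}

We prove (a), (d), and (e).
Let $F=F_0(b)$, where $F_0$ is any field of characteristic $\neq2$ containing $\sqrt{-1}$.
Put $b_1=b$, $b_2=1-b$, and $b_3=b(1-b)$.
These are nonsquares, and $\langle1,b_1,b_2,b_3\rangle$ is hyperbolic.

Let $K=F(x_1,y_1,x_2,y_2)$, and put $x_3=x_1x_2$, $y_3=y_1y_2$, and $z_i=(x_iy_i)^{-1}$.
Let $\rho$ be the automorphism of order 3 given by $x_i\mapsto y_i\mapsto z_i\mapsto x_i$, and let $k=K^\rho$.
Identify monomials with their classes in $V$.
Let $U_i$ be the plane spanned by $x_i,y_i$.
Let $W_x$ be the plane spanned by $x_1,x_2$, and define $W_y$ and $W_z$ likewise.
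The planes $W_x,W_y,W_z$ meet pairwise in $0$, and $\rho$ permutes them cyclically.
They are the only planes that meet all three $U_i$ nontrivially.

The form $n_i=\langle1\rangle\perp\tr_{K/k}\langle x_i\rangle$ becomes $\langle1,x_i,y_i,z_i\rangle$ over $K$.
So it has trivial discriminant and is the norm form of a quaternion $k$-algebra $P_i$, with $(P_i)_K\cong(x_i,y_i)$.
Consider the 10-dimensional form
\[q=\langle1\rangle\perp b_1\tr_{K/k}\langle x_1\rangle\perp b_2\tr_{K/k}\langle x_2\rangle\perp b_3\tr_{K/k}\langle x_3\rangle.\]
It is Witt equivalent to $b_1n_1\perp b_2n_2\perp b_3n_3$.
Therefore $q$ has trivial discriminant, and it is hyperbolic over every common splitting field of the $P_i$.

\begin{lem}\label{ten}
The form $q$ is not hyperbolic over any extension $E/k$ of degree dividing $4$.
\end{lem}

\begin{proof}
Suppose that it is.
The Clifford invariant of $q_K$ is $\sum_i(x_i,y_i)=(x_1,y_2)+(x_2,y_1)$, which comes from a nondegenerate bivector.
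By Lemma \ref{local}, $[E:k]=4$, and for each order $\prec$ we have $E\otimes_kK_\prec\cong K_\prec(\sqrt W)$ for some plane $W$.

Over this henselian field, $q$ is hyperbolic, so its first residue form is hyperbolic over $F$.
That residue form consists of $\langle1\rangle$ and one copy of $\langle b_i\rangle$ for each nonzero element of $W\cap U_i$.
It is thus Witt equivalent to $\langle1\rangle\perp\langle b_i: i\in I\rangle$, where $I=\{i: W\cap U_i\neq0\}$.
So $|I|$ is odd, and $|I|\neq1$ because the $b_i$ are nonsquares.
Hence $W\in\{W_x,W_y,W_z\}$.
As $\rho$ fixes none of these planes, this contradicts Proposition \ref{wall}.
\end{proof}

The three $P_i$ are split by $K(\sqrt{x_1},\sqrt{x_2})$, which has degree 12 over $k$.
They are also split by a tensor product of quadratic subfields $K_i\subset P_i$, which has degree 8.
The triple $(P_1,P_2,P_3)$ defines a torsor under $\prod_iR^{(1)}_{K_i/k}\G_m$ and one under $\PGL_2^3$.
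Both have a zero-cycle of degree $12-8=4$, and by Lemma \ref{ten} neither has a closed point of degree dividing 4.
This proves (d) and (e).

For (a), write $q=q_1\perp-q_2$ with $\dim q_1=\dim q_2=5$.
The forms $q_1$ and $q_2$ have the same determinant, so $q_2$ defines an $\SO(q_1)$-torsor.
A field splits this torsor if and only if it makes $q$ hyperbolic, and the same conclusion follows. \qed

\subsection{Forms of $\PGL_2\times\PGL_2$}

We prove (b).
Let $K=F(t_1,t_2,t_3,t_4)$ and $t_0=(t_1t_2t_3t_4)^{-1}$.
Let $\rho(t_i)=t_{i+1}$, with indices modulo 5, and let $k=K^\rho$.
Since 2 is a primitive root modulo 5, $\rho$ acts irreducibly on $V$.
Write $e_i\in V$ for the class of $t_i$, and put
\begin{align*}
\omega_1&=\textstyle\sum_ie_i\wedge e_{i+1}=e_1\wedge e_3+e_2\wedge e_3+e_2\wedge e_4,\\
\omega_2&=\textstyle\sum_ie_i\wedge e_{i+2}=e_1\wedge e_2+e_1\wedge e_4+e_3\wedge e_4.
\end{align*}
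Each of $\omega_1$, $\omega_2$, and $\omega_1+\omega_2$ has Pfaffian 1 and so is nondegenerate.

Let $\mathcal W$ be the set of planes that are Lagrangian for both $\omega_1$ and $\omega_2$.
It contains the plane spanned by $e_0$ and $e_1+e_4$, as one sees by setting $e_1=e_4$ and $e_2=e_3$.
Suppose $0\neq x\in W\in\mathcal W$.
The images of $\omega_1$ and $\omega_2$ in $\bigwedge^2(V/x)$ are nonzero and distinct.
So they define two distinct planes in the 3-dimensional space $V/x$, and $W/x$ is their intersection.
Thus $x$ determines $W$, and distinct members of $\mathcal W$ meet only in $0$.

For $j=1,2$, the class $A_j=\cores_{K/k}(t_0,t_j)$ restricts to $[\omega_j]$ over $K$.
It has exponent 2 and index 4, so by Albert's theorem \cite[Theorem 16.1]{kmrt} it is represented by a product $Q_j\otimes Q_j'$ of quaternion algebras.
The pair $(Q_1',Q_2')$ defines a torsor $X$ under $\PGL_1(Q_1)\times\PGL_1(Q_2)$ whose splitting fields are the common splitting fields of $A_1$ and $A_2$.

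The torsor $X$ is split by $K(\sqrt{t_0},\sqrt{t_1t_4})$, of degree 20, and by an \'etale algebra of degree 16.
So it has a zero-cycle of degree 4.
By Lemma \ref{local} and Proposition \ref{wall}, a closed point of degree dividing 4 would give a $\rho$-stable plane in $V$, and there is none. \qed

\subsection{Forms of $\SL_2\times\PGL_2$}

We prove (c). By Lemma \ref{lift}, it suffices to give an example in characteristic 2.

Let $M$ be a field of characteristic 2, with absolute differentials $\Omega^1_M$.
The Cartier operator $\Car$ is additive on closed 1-forms, and
\[\Car(f^2\eta)=f\,\Car(\eta),\qquad \Car(df)=0,\qquad \Car(f\,df)=df.\]
There is a homomorphism $\Omega^1_M\to\Br(M)$, $\eta\mapsto[\eta]$, that sends $a\,db/b$ to the quaternion algebra $[a,b)$.
It satisfies $[\eta]=[\Car\eta]$ for closed $\eta$, so it kills exact forms \cite[Section 9.2]{gisz}.
The class $[a\,db]$ is that of the Clifford algebra of $aX^2+XY+bY^2$.

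We need one consequence of the Kato--Izhboldin filtration; see \cite[Theorem 2.5]{izh} or \cite{totaro22}.
\begin{itemize}
\item[(K)] Let $M$ be complete and discretely valued, with uniformizer $\pi$.
Let $\eta=\sum a_j\,db_j/b_j$, where the $a_j$ are integral and the $b_j$ are units.
If $[\pi^{-i}\eta]=0$ for an even $i>0$, then the reduction of $\eta$ is a closed form over the residue field.
\end{itemize}

\paragraph{The field.}
Let $F=\F_2(s,x_1,y_1,x_2,y_2)$ and $F_0=\F_2(s^2,x_1,y_1,x_2,y_2)$, so that $F=F_0\oplus sF_0$.
Put $\xi_i=x_i+sy_i$, where $x_3,y_3\in F_0$ are defined by $\xi_1\xi_2\xi_3=1$.
Fixing $s$ and permuting the indices cyclically defines an automorphism $\rho$ of $F$ of order 3. Put
\[f_i=\frac{x_iy_i}{\xi_i^2},\qquad\theta_i=\frac{x_i\,dx_i+s^2y_i\,dy_i}{\xi_i^2}.\]
The forms $\theta_i$ are closed, and direct computation gives
\begin{equation}\label{forms}
\Car\theta_i=\frac{dx_i+s\,dy_i}{\xi_i}=\theta_i+s\,df_i,\qquad
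\frac{d\xi_i}{\xi_i}=\theta_i+s\,df_i+\Big(f_i+\frac{sy_i^2}{\xi_i^2}\Big)ds.
\end{equation}
Since $\sum d\xi_i/\xi_i=0$, comparing components gives $\sum f_i=0$ and then $\sum\theta_i=0$.
The forms $\theta_1,df_1,\theta_2,df_2$ span the same space as $dx_1,dy_1,dx_2,dy_2$, and the change of basis has coefficients in $F_0$.

Let $\kappa$ be the fixed field of a Sylow 3-subgroup of the absolute Galois group of $F^\rho$.
No finite extension of $\kappa$ has 2-torsion in its Brauer group.
The field $\kappa'=\kappa F$ is cyclic of degree 3 over $\kappa$, with generator again written $\rho$.
Put $k=\kappa((t))$, $k'=\kappa'((t))$, and $\lambda=t^{-4}$.

\paragraph{The algebras.}
Let
\[\alpha=f_1\theta_2+f_2\theta_1+f_1\,df_2.\]
Then $\rho\alpha=\alpha+d(f_1f_2)+f_2\,df_2$, and $[\lambda f_2\,df_2]=[t^{-2}df_2]=0$.
So $[\lambda\alpha]\in\Br(k')$ is $\rho$-invariant.
Its corestriction $A\in\Br(k)$ therefore satisfies $A_{k'}=[\lambda\alpha]$.

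The bilinear form $\tr_{k'/k}\langle\xi_1\rangle$ becomes $\langle\xi_1,\xi_2,\xi_3\rangle$ over $k'$.
It has odd dimension and square determinant, so it is isometric to $\langle c_1,c_2,c_1c_2\rangle$ for some $c_i\in k^\times$.
Let $O$ be the octonion $k$-algebra $([\lambda s,c_1),c_2)$.
Over $k'$, its norm form is
\begin{equation}\label{oct}
\langle1,\xi_1,\xi_2,\xi_1\xi_2\rangle\otimes(X^2+t^2XY+sY^2).
\end{equation}
In particular, $O$ is split by every splitting field of the $k'$-algebra $Q=[\lambda s,\xi_1)$.

\begin{lem}\label{twelve}
Both $A$ and $O$ are split by an \'etale $k$-algebra of degree dividing $12$.
\end{lem}

\begin{proof}
Let $g,h\in\kappa'$, and let $\beta,\gamma\in\Omega^1_{\kappa'}$ be closed forms such that $\Car\beta+\beta$ and $\Car\gamma+\gamma$ lie in $\kappa'dg+\kappa'dh$.
We claim that $[\lambda(g\beta+h\gamma)]$ is split by
\[M=k'(u,v),\qquad u^2+t^2u=g,\qquad v^2+t^2v=h.\]
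Over $M$, we have $dg=t^2du$ and $dh=t^2dv$. Writing $\Car\beta+\beta=a\,dg+b\,dh$, we get
\[[\lambda g\beta]=\big[(u/t^2)^2\beta+(u/t^2)\beta\big]=\big[(u/t^2)(\Car\beta+\beta)\big]=[au\,du]+[bu\,dv].\]
The elements $a,b,u,v$ are integral, so the last two classes come from Azumaya algebras over the valuation ring of $M$.
They vanish because the Brauer group of the residue field has no 2-torsion.
The same holds for $[\lambda h\gamma]$, which proves the claim.

First, $\alpha=f_1(\theta_2+df_2)+f_2\theta_1$.
By \eqref{forms}, the claim applies with $g=f_1$ and $h=f_2$, so $\ind(A_{k'})$ divides 4.
Next, \eqref{forms} gives, modulo exact forms,
\[\alpha+s\,\frac{d\xi_1}{\xi_1}\equiv f_1\beta+(f_2+s)\theta_1,\qquad\text{where }\beta=\theta_2+df_2+s\,ds.\]
Here $\Car\beta+\beta=(1+s)\,d(f_2+s)$ and $\Car\theta_1+\theta_1=s\,df_1$.
The claim applies with $g=f_1$ and $h=f_2+s$, so $\ind(A_{k'}\otimes Q)$ divides 4.
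By Proposition \ref{pencil}, an \'etale $k'$-algebra of degree dividing 4 splits $A_{k'}$ and $Q$.
\end{proof}

\begin{lem}\label{four}
The class $A$ has index $4$, and no extension of $k$ of degree dividing $4$ splits both $A$ and $O$.
\end{lem}

\begin{proof}
By Lemma \ref{twelve}, $\ind(A)$ divides 4.
Let $E/k$ be a splitting field of $A$ of degree dividing 4, with residue field $\varepsilon$.
Then $E'=E\otimes_kk'$ is a field with residue field $\varepsilon'=\varepsilon\otimes_\kappa\kappa'$.
Since $\lambda$ is a fourth power, (K) applied over $E'$ shows that
\[\omega=d\alpha=df_1\wedge\theta_2+df_2\wedge\theta_1+df_1\wedge df_2\]
vanishes in $\Omega^2_{\varepsilon'}$.
The form $\omega$ has rank 4, so the kernel of $\Omega^1_{\kappa'}\otimes\varepsilon'\to\Omega^1_{\varepsilon'}$ has dimension $\geq2$.
Both spaces have dimension 5, so the cokernel $\Omega^1_{\varepsilon/\kappa}\otimes\varepsilon'$ has dimension $\geq2$ as well.
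As $[\varepsilon:\kappa]\leq4$, this forces $\varepsilon=\kappa(\sqrt a,\sqrt b)$ of degree 4, with $a,b\in\kappa$.
In particular, $\ind(A)=4$.
The kernel is spanned by the \emph{$\rho$-stable} plane
\[W=\kappa'da+\kappa'db\subset\Omega^1_{\kappa'}.\]

We have $\omega\in W\wedge\Omega^1_{\kappa'}$.
So $da\wedge db\wedge\omega=0$, and $W$ lies in the span of $\theta_1,df_1,\theta_2,df_2$.
Thus $a$ and $b$ belong to the subfield $N=\ker(\partial/\partial s)$ of $\kappa'$, for which $\kappa'=N\oplus sN$.
Partial derivatives commute, so $da$ and $db$ have coefficients in $N$ with respect to $\theta_1,df_1,\theta_2,df_2$.

Now suppose that $E$ also splits $O$.
Reduce a primitive isotropic vector of \eqref{oct} over $E'$.
This shows that the eight monomials $s^i\xi_1^j\xi_2^l$, with $0\leq i,j,l\leq1$, are linearly dependent over $\varepsilon'^2$.
So $ds\wedge d\xi_1\wedge d\xi_2$ vanishes in $\Omega^3_{\varepsilon'}$.
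By \eqref{forms}, it follows that over $\kappa'$
\[da\wedge db\wedge(\theta_1+s\,df_1)\wedge(\theta_2+s\,df_2)=0.\]
Separate the components in $N$ and $sN$, and use $da\wedge db\wedge\omega=0$.
We find that $da\wedge db$ has zero product with each of
\[\theta_1\wedge\theta_2,\qquad df_1\wedge df_2,\qquad\theta_1\wedge df_2+\theta_2\wedge df_1.\]
Therefore
\[da\wedge db=p_0\,\theta_1\wedge df_1+p_1(\theta_1\wedge df_2+\theta_2\wedge df_1)+p_2\,\theta_2\wedge df_2,\]
and $p_0p_2=p_1^2$ by the Pl\"ucker relation.
Let $W_i$ be the span of $\theta_i$ and $df_i$.
Then either $W=W_2$, or $W$ is spanned by $\theta_1+\mu\theta_2$ and $df_1+\mu\,df_2$ for some $\mu\in\kappa'$.

In the second case, work in $\Omega^1_{\varepsilon'}$.
There $\theta_2$ and $df_2$ are independent, while $\theta_1=\mu\theta_2$ and $df_1=\mu\,df_2$.
Differentiating gives $d\mu\wedge\theta_2=d\mu\wedge df_2=0$.
So $d\mu=0$, and $\mu=m^2$ for some $m\in\varepsilon'$.
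Applying $\Car$ to $\theta_1=m^2\theta_2$ gives
\[m(\theta_2+s\,df_2)=\theta_1+s\,df_1=m^2(\theta_2+s\,df_2).\]
Hence $\mu\in\{0,1\}$, that is, $W=W_1$ or $W_3$.
But $\rho$ permutes the distinct planes $W_1,W_2,W_3$ cyclically, and $W$ is $\rho$-stable. This is a contradiction.
\end{proof}

By Albert's theorem, $A$ is represented by a product $Q_1\otimes Q_2$ of quaternion algebras.
The pair $(c_2,Q_2)$ defines a torsor under
\[\SL_1\big([\lambda s,c_1)\big)\times\PGL_1(Q_1)\]
whose splitting fields are the common splitting fields of $O$ and $A$.
Its index divides $2\cdot4=8$, and it divides 12 by Lemma \ref{twelve}.
So the torsor has a zero-cycle of degree 4.
By Lemma \ref{four}, it has no closed point of degree dividing 4.
This proves (c) and completes the proof of Theorem \ref{counter}. \qed

\section{Conclusions and an Open Question}

\begin{thm}
Over any field, Totaro's question has a positive answer for:
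\begin{enumerate}[{\normalfont I.}]
\item isotropic reductive groups of rank $\leq2$.
\item quasisplit reductive groups of rank $\leq2$.
\item reductive groups of rank $\leq2$ that are not semisimple.
\item simply connected groups of rank $\leq2$, and all forms of $\PGL_2$, $\PGL_3$, and $\SO_4$.
\item extensions of any of these groups by a split unipotent group.
\end{enumerate}
Statements {\normalfont I--III} are false in rank $3$.
\end{thm}

\begin{proof}
Statements I--IV are contained in Theorem \ref{main}.
For V, let $U\subset G$ be the split unipotent normal subgroup.
Torsors under $U$ over fields are trivial, so $X$ and $X/U$ have points over the same fields.
The last claim is Theorem \ref{counter}.(d) and (e).
\end{proof}

The example for $\SL_2\times\PGL_2$ depends on a valuation of residue characteristic 2, and so it says nothing about fields of odd characteristic.
For that root datum, what remains there is the following problem.

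\begin{oq}
Let $k$ have odd characteristic.
Suppose that an octonion algebra and a biquaternion division algebra over $k$ have a common splitting field of degree $4m$ with $m$ odd.
Must they have one of degree 4?
\end{oq}

\end{document}
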